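# Finiteness lengths of outer automorphism groups of ascending HNN extensions of free abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrew, Hughes and Valiunas determined when an ascending HNN extension $G$ of $\mathbb Z^n$ has finitely generated outer automorphism group, and asked which higher finiteness properties can occur. We determine, for every such $G$ and every $j$, whether $\operatorname{Out}(G)$ is of type $F_j$ or $FP_j$. The answer is an explicit formula in the numbers of Jordan blocks of the defining matrix. It also holds for $\operatorname{Aut}(G)$, and for all finitely generated groups $K\rtimes\mathbb Z$ with $K$ torsion-free abelian of finite rank.

## 1. Introduction

A Leary–Minasyan group $\mathrm{LM}(A,L)$ is the HNN extension of $\mathbb Z^n$ along an isomorphism $A\colon L\to AL$ between finite-index subgroups. It is metabelian exactly when the extension is ascending. In that case it equals $K\rtimes_A\mathbb Z$, where $K=\bigcup_{i\in\mathbb Z}A^i\mathbb Z^n$.

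For an eigenvalue $\lambda$ of $A\in\mathrm{GL}_n(\mathbb Q)$, write $\mathbf m(\lambda)=(m_1,\dots,m_\delta)$, where $m_d$ is the number of $\lambda$-Jordan blocks of size $d$ and $\delta$ is the largest size. Call $\lambda$ a *non-unit* if it is not an algebraic unit.

### Previous results

Andrew, Hughes and Valiunas [AHV] proved the following for $G=\mathrm{LM}(A,L)$.

* If $G$ is not metabelian, then $\operatorname{Out}(G)$ is of type $VF$ when $L$ and $AL$ are equal or incomparable. Otherwise it is not finitely generated.
* If $G$ is metabelian, then $\operatorname{Out}(G)$ is finitely generated if and only if $\mathbf m(\lambda)$ has no zero entry for any non-unit eigenvalue $\lambda$ [AHV, Theorem B].

They ask what further finiteness properties hold in the metabelian case, and whether $\operatorname{Out}(G)$ can be of type $F_j$ but not $F_{j+1}$ for each $j$. For polycyclic $G$, the group $\operatorname{Out}(G)$ is arithmetic by Baues–Grunewald [BG], and hence of type $VF$.

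The problem leads to non-reductive $S$-arithmetic groups, for which Abels [A] characterised finite presentability. Their higher finiteness properties are known for particular families, notably Abels's groups and related subgroups of Borel groups [AB, Br, W, S]. I know of no general criterion above degree two.

### New results

Say that a group has **finiteness length** $\ell<\infty$ if it is of type $F_\ell$ and not of type $FP_{\ell+1}$. Finiteness length $\infty$ means type $F_\infty$. For $\mathbf m=(m_1,\dots,m_\delta)$ with $m_\delta\ge1$, define
$$
\nu(\mathbf m)=\min_{1\le d<\delta}\nu_d,\qquad
\nu_d=\begin{cases}2&\text{if } m_d=1\text{ and }m_{d+1}\ge2,\\ m_d&\text{otherwise.}\end{cases}
$$
Let $\nu(A)$ be the minimum of $\nu(\mathbf m(\lambda))$ over the non-unit eigenvalues of $A$. Empty minima are $\infty$.

**Theorem 1.** *Let $A\in\mathrm{GL}_n(\mathbb Q)$, let $K$ be a finitely generated $\mathbb Z[A^{\pm1}]$-submodule of $\mathbb Q^n$ that spans $\mathbb Q^n$, and let $G=K\rtimes_A\mathbb Z$. Then $\operatorname{Out}(G)$ and $\operatorname{Aut}(G)$ have finiteness length $\nu(A)$. If $\nu(A)=\infty$, then $\operatorname{Out}(G)$ is of type $VF$.*

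Theorem B of [AHV] is the statement in degree one, for $A$ or $A^{-1}$ integral. Together with their non-metabelian result, Theorem 1 determines the finiteness length of $\operatorname{Out}(G)$ for every Leary–Minasyan group. In particular it answers their question.

**Corollary 2.** *Let $G$ be as in Theorem 1.*

1. *$\operatorname{Out}(G)$ is finitely presented if and only if, for every non-unit eigenvalue $\lambda$, the sequence $\mathbf m(\lambda)$ has no zero entry and no two consecutive entries equal to $1$.*
2. *For $j\ge0$, let $A$ be the matrix $2I+E_{12}$ of size $j+2$. Then $\operatorname{Out}(\mathrm{LM}(A,\mathbb Z^{j+2}))$ is of type $F_j$ and not of type $FP_{j+1}$.*
3. *The following are equivalent: $\operatorname{Out}(G)$ is of type $FP_{n-1}$; it is of type $VF$; all Jordan blocks with non-unit eigenvalue have size one. Thus the examples in (2) have the least possible rank.*

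The main work is a theorem about centralisers of nilpotent matrices. For a commutative ring $Z$, put
$$
M(Z)=\bigoplus_{d=1}^{\delta}\bigl(Z[X]/(X^d)\bigr)^{m_d},\qquad
\mathbf C_{\mathbf m}(Z)=\operatorname{Aut}_{Z[X]}M(Z).
$$

**Theorem 3.** *Let $R$ be the ring of $S$-integers of a number field $F$, where $S$ is a non-empty finite set of finite places. Then $\mathbf C_{\mathbf m}(R)$ has finiteness length $\nu(\mathbf m)$.*

For $\mathbf m=(j,1)$, the group $\mathbf C_{\mathbf m}$ modulo scalars is a block form of Abels's group. So the particular family in Corollary 2(2) can also be handled with [AB, Br, T]. The general case uses two further ingredients: a connectivity theorem for posets of lattices (§4), and a cohomological obstruction to $FP_j$ (§6).

## 2. Cited results and notation

We use the following known results.

**(F1)** The properties $F_j$ and $FP_j$ are commensurability invariants, and they pass to extensions and to retracts. If $N\trianglelefteq\Gamma$ is of type $F_\infty$, then $\Gamma$ has one of these properties if and only if $\Gamma/N$ does. See [Bi, G].

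**(F2)** Arithmetic groups are of type $VF$, and so are $S$-arithmetic subgroups of reductive groups over number fields [BS1, BS2].

**(F3)** Abels and Tiemeyer [AT] define analogues $C_j$ and $CP_j$ of $F_j$ and $FP_j$ for locally compact groups. These properties pass to and from closed cocompact subgroups, and $C_2$ is compact presentability. A group acting cocompactly, with compact open stabilisers, on a locally finite $(j-1)$-connected simplicial complex is of type $C_j$. See also [CC].

**(F4)** (Tiemeyer [T].) Let $\mathbf G$ be a linear algebraic group over $F$. An $S$-arithmetic subgroup of $\mathbf G$ is of type $F_j$ if and only if $\mathbf G(F_v)$ is of type $C_j$ for every finite place $v\in S$. The same holds for $FP_j$ and $CP_j$.

**(F5)** (Abels [A]; see [CT, §1] for this formulation.) Let $\mathbf N$ be a unipotent group over a $p$-adic field $k$, with Lie algebra $\mathfrak n$, and let a split torus $\mathbf T$ act on it. Suppose that $0$ lies on no segment joining two, possibly equal, weights of $H_1(\mathfrak n)$, and that $0$ is not a weight of $H_2(\mathfrak n)$. Then $(\mathbf N\rtimes\mathbf T)(k)$ is compactly presented.

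**(F6)** (Quillen's fibre lemma; cf. [Q].) Let $f$ be a map of posets. If all fibres $\{x:f(x)\le y\}$ are $(j-2)$-connected, then $f$ is onto on $\pi_i$ for $i\le j-1$. If all are contractible, then $f$ is a homotopy equivalence. The same holds with $\ge$. These statements follow from the fact that the source is homotopy equivalent to the homotopy colimit of the fibres.

**Notation.** Write $\mathbf C=\mathbf C_{\mathbf m}$. Let $e_1,\dots,e_r$ generate the cyclic summands of $M$, ordered so that their sizes satisfy $d_1\le\dots\le d_r$. If $m_d\ge 1$, let $f_d$ and $l_d$ be the first and last indices $i$ with $d_i=d$.

For $a\ge\max(0,d_i-d_j)$, let $E_{ij}^a$ be the module endomorphism sending $e_j$ to $X^ae_i$ and the other generators to $0$. It vanishes if $a\ge d_i$. The non-zero $E^a_{ij}$ form a basis of the endomorphism ring, and
$$E_{ij}^aE_{j'h}^b=\delta_{jj'}E_{ih}^{a+b}.$$
We write $g=\sum g_{ij}^aE_{ij}^a$.

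The action of $g$ on $M/XM$ is given by the block upper triangular matrix $(g^0_{ij})$, and $g$ is invertible exactly when this matrix is. Let $\mathbf B\le\mathbf C$ be the subgroup on which $(g_{ij}^0)$ is upper triangular. Then $\mathbf B=\mathbf N\rtimes\mathbf T$, where the torus $\mathbf T$ scales the generators $e_i$, and
$$
\mathbf N=1+\mathfrak n,\qquad \mathfrak n=\operatorname{span}\{E_{ij}^a: a\ge1\text{ or }i<j\}.
$$
The quotient $\mathbf C(F_v)/\mathbf B(F_v)$ is a product of flag varieties, so it is compact. By (F3) and (F4),
$$
\mathbf C(R)\text{ and }\mathbf B(R)\text{ have the same properties }F_j\text{ and }FP_j. \tag{2.1}
$$

Throughout, $k$ is a finite extension of some $\mathbb Q_p$. It has valuation $v$, absolute value $|\cdot|$, valuation ring $\mathcal O$ and uniformiser $\varpi$, with $v(\varpi)=1$.

## 3. Theorem 3 implies Theorem 1 and Corollary 2

The passage from automorphisms to a centraliser follows [AHV, §4].

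**The centraliser.** Let $C$ be the group of automorphisms of $K$ that commute with $A$. Take the primary decomposition $\mathbb Q^n=\bigoplus V_\lambda$, with one $\lambda$ from each Galois orbit of eigenvalues. The semisimple part of $A$ makes $V_\lambda$ a vector space over $F_\lambda=\mathbb Q(\lambda)$, and the nilpotent part $X$ is $F_\lambda$-linear. Thus $V_\lambda\cong M_\lambda(F_\lambda)$, the module of type $\mathbf m(\lambda)$, with $A$ acting as $\lambda+X$.

Let $S_\lambda$ be the set of finite places of $F_\lambda$ at which $\lambda$ has non-zero valuation. It is empty exactly when $\lambda$ is an algebraic unit. The ring of $S_\lambda$-integers is $R_\lambda=\mathcal O_{F_\lambda}[\lambda^{\pm1}]$, a finitely generated $\mathbb Z[\lambda^{\pm1}]$-module. Filtering by powers of $X$ shows that
$$K'=\bigoplus_\lambda M_\lambda(R_\lambda)$$
is a finitely generated $\mathbb Z[A^{\pm1}]$-module. A matrix commutes with $A$ exactly when it commutes with both the semisimple and the nilpotent part. Hence the centraliser of $A$ in $\operatorname{Aut}(K')$ is
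$$C'=\prod_\lambda\mathbf C_{\mathbf m(\lambda)}(R_\lambda).$$

There is an integer $c\ge 1$ with $c^2K\subseteq cK'\subseteq K$, and $K/c^2K$ is finite because $K\le\mathbb Q^n$. So $K$ and $K'$ are commensurable, and a finite-index subgroup of $C$ preserves $K'$. By symmetry, $C$ and $C'$ are commensurable. By Theorem 3, (F1) and (F2), both have finiteness length $\nu(A)$.

**Automorphisms.** If all eigenvalues are units, then $G$ is polycyclic. In that case $\operatorname{Out}(G)$ is of type $VF$ by [BG] and (F2), and $\operatorname{Aut}(G)$ is of type $F_\infty$ by (F1).

Suppose some eigenvalue is a non-unit. Then no non-trivial power of $A$ is unipotent, so $K$ is the Fitting subgroup of $G$ and is characteristic. Let $t$ generate the factor $\mathbb Z$. The automorphisms acting trivially on $G/K$ are the maps
$$x\mapsto Bx\quad(x\in K),\qquad t\mapsto yt,$$
with $B\in C$ and $y\in K$. They form a subgroup $K\rtimes C$ of index at most two, in which the inner automorphisms form $(A-1)K\rtimes\langle A\rangle$. Therefore
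$$\bigl(K/(A-1)K\bigr)\rtimes\bigl(C/\langle A\rangle\bigr) \tag{3.1}$$
has index at most two in $\operatorname{Out}(G)$. The abelian group $K/(A-1)K$ is finitely generated, so $\operatorname{Out}(G)$ has finiteness length $\nu(A)$ by (F1).

The group $\operatorname{Aut}(G)$ is commensurable with $K'\rtimes C'$. Choose $s_\lambda\in\mathcal O_{F_\lambda}$ with $R_\lambda=\mathcal O_{F_\lambda}[1/s_\lambda]$, and let $s=(s_\lambda)$, a central element of $C'$. The normal subgroup $K'\rtimes\langle s\rangle$ is an ascending HNN extension of $\mathbb Z^n$, so it is of type $F_\infty$. The quotient is $C'/\langle s\rangle$. Hence $\operatorname{Aut}(G)$ also has finiteness length $\nu(A)$.

**Type $VF$.** Suppose in addition that $\nu(A)=\infty$. Each factor of $C'$ is then arithmetic or of the form $\mathrm{GL}_m(R_\lambda)$. The latter is virtually the product of a finite-index subgroup of $\mathrm{SL}_m(R_\lambda)$ and a finitely generated free abelian group of scalars.

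Choose a non-unit $\lambda$ and $v\in S_\lambda$, and let $\psi\colon C'\to\mathbb Z$ be $v\circ\det$ on that factor. By this product description and (F2), $\ker\psi$ is of type $VF$. Since $\psi(A)\ne0$, the group $C\cap\ker\psi$ embeds with finite index in $C/\langle A\rangle$, which is therefore of type $VF$. Passing to a characteristic torsion-free subgroup of finite index in $K/(A-1)K$ shows that (3.1) is of type $VF$. This proves Theorem 1.

**The corollary.** Part (1) restates $\nu(A)\ge2$. Part (2) holds because $\nu(j,1)=j$. For (3), suppose a non-unit eigenvalue has $\delta\ge2$. Then $n\ge m_{\delta-1}+2m_\delta$, which gives $\nu_{\delta-1}\le n-2$ in both cases of the definition. If there is no such eigenvalue, then $\nu(A)=\infty$. ∎

The rest of the paper proves Theorem 3.

## 4. The general lower bound

**Proposition 4.1.** *$\mathbf C_{\mathbf m}(R)$ is of type $F_\mu$, where $\mu=\min_{d<\delta}m_d$.*

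We use a poset of modules, similar in spirit to Vogtmann's posets of subspaces [V]. The *rank* of an $\mathcal O$-module $P$ is $\dim_k(P\otimes k)$. Fix $b\ge1$. Given a surjection $\pi\colon P\to\mathcal O^b$, let $\mathcal Q_j(P)$ be the set of finitely generated torsion-free submodules $U\le P$ such that
$$\pi(U)=\mathcal O^b\quad\text{and}\quad\operatorname{rank}U\le b+j,$$
ordered by inclusion.

**Lemma 4.2.** *If $P$ has finite rank at least $b+j$, then $\mathcal Q_j(P)$ is $(j-1)$-connected.*

*Proof.* We induct on $j$. Since $\pi$ splits, $\mathcal Q_0(P)$ is non-empty.

Let $j\ge1$, and consider the inclusion $\iota\colon\mathcal Q_{j-1}(P)\to\mathcal Q_j(P)$. If $\operatorname{rank}U<b+j$, the fibre below $U$ has a largest element. Otherwise the fibre is $\mathcal Q_{j-1}(U)$, which is $(j-2)$-connected by induction. By (F6), $\iota$ is onto on $\pi_i$ for $i\le j-1$. It therefore suffices to show that $\iota$ is null-homotopic on each finite subposet $\mathcal F$.

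Let $\varepsilon_1,\dots,\varepsilon_b$ be the standard basis of $\mathcal O^b$, and let $\pi^{(i)}$ be the $i$-th coordinate of $\pi$. Starting from the inclusion $\phi_0$, we define order-preserving maps $\phi_1,\dots,\phi_b\colon\mathcal F\to\mathcal Q_{j-1}(P)$.

Given $\phi_{i-1}$, choose $w_i\in\pi^{-1}(\varepsilon_i)$ whose image in $P\otimes k$ lies in none of the subspaces $\phi_{i-1}(U)\otimes k$, for $U\in\mathcal F$. To see that this is possible, note that each of these finitely many subspaces is proper and maps onto $k^b$. So it meets the affine space over $\varepsilon_i$ in a proper affine subspace. The image of $\pi^{-1}(\varepsilon_i)$ is Zariski dense in that affine space, because $\mathcal O$ is infinite.

Put
$$\phi_i(U)=\bigl(\phi_{i-1}(U)\cap\ker\pi^{(i)}\bigr)\oplus\mathcal Ow_i .$$
This module is torsion-free, maps onto $\mathcal O^b$, and has the same rank as $\phi_{i-1}(U)$. The inclusions
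$$\phi_{i-1}(U)\ \subseteq\ \phi_{i-1}(U)\oplus\mathcal Ow_i\ \supseteq\ \phi_i(U)$$
show that $\phi_{i-1}$ and $\phi_i$ are homotopic as maps to $\mathcal Q_j(P)$.

Since $w_i\in\ker\pi^{(i')}$ for $i'\neq i$, every $\phi_b(U)$ contains $\bigoplus_i\mathcal Ow_i\in\mathcal Q_0(P)$. Thus $\phi_b$ is null-homotopic. ∎

Consider the group of block matrices
$$
\mathbf A_{m,b}=\begin{pmatrix}I_b&*&*\\0&\mathrm{GL}_m&*\\0&0&I_b\end{pmatrix}.
$$

**Lemma 4.3.** *$\mathbf A_{m,b}(R)$ is of type $F_m$.*

*Proof.* By (F4), it suffices to show that $\mathbf A_{m,b}(k)$ is of type $C_m$. As in [AB], we use an action on lattices.

Let $E=k^b\oplus k^m\oplus k^b$, let $E_1$ be the first summand, and let $\pi$ be the projection to the last. Let $\mathcal Y$ be the poset of full $\mathcal O$-lattices $\Lambda\subset E$ with $\Lambda\cap E_1=\mathcal O^b$ and $\pi(\Lambda)=\mathcal O^b$. Every such lattice has a basis forming the columns of an element of $\mathbf A_{m,b}(k)$. So this group acts transitively on $\mathcal Y$, with compact open stabilisers.

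Set
$$P=\pi^{-1}(\mathcal O^b)/(\mathcal O^b\oplus0\oplus0)=(k/\mathcal O)^b\oplus k^m\oplus\mathcal O^b.$$
Then $\mathcal Y$ is identified with the subposet of $\mathcal Q_m(P)$ consisting of modules of rank $m+b$. For $U\in\mathcal Q_m(P)$, the members of $\mathcal Y$ containing $U$ form a non-empty family closed under finite intersections. This is a contractible poset. By (F6) and Lemma 4.2, $\mathcal Y$ is $(m-1)$-connected.

It remains to find a cocompact subcomplex with the same homotopy type. Let $Y_h\subset|\mathcal Y|$ consist of the chains $\Lambda\subset\dots\subset\Lambda'$ for which $\Lambda'/\Lambda$ has length at most $h$. This complex is invariant, locally finite and cocompact.

To obtain $Y_h$ from $Y_{h-1}$, take each pair $\Lambda\subset\Lambda'$ with quotient of length $h$. Attach the join of the edge $\{\Lambda,\Lambda'\}$ with the open interval $(\Lambda,\Lambda')$, along the suspension of that interval. The interval consists of all modules strictly between $\Lambda$ and $\Lambda'$.

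If $h>\dim E$, then $\varpi\Lambda'\not\subseteq\Lambda$. By Nakayama's lemma, the inclusions
$$U\subseteq U+\varpi\Lambda'\supseteq\Lambda+\varpi\Lambda'$$
then stay within the open interval and contract it. So $Y_{h-1}\hookrightarrow Y_h$ is a homotopy equivalence for $h>\dim E$. Hence $Y_{\dim E}$ is $(m-1)$-connected, and (F3) applies. ∎

*Proof of Proposition 4.1.* We induct on $\delta$. For $\delta=1$ the group is $\mathrm{GL}_{m_1}(R)$, and (F2) applies.

For $\delta\ge2$, restriction to $XM$ gives a homomorphism
$$\mathbf C_{(m_1,\dots,m_\delta)}(R)\to\mathbf C_{(m_2,\dots,m_\delta)}(R).$$
It is onto: lift an element by using the same coefficients $g_{ij}^a$ on the summands of size at least two, and the identity on the other summands.

An $R$-linear automorphism $g$ that is the identity on $XM$ commutes with $X$ if and only if $(g-1)M\subseteq\ker X$. So an element of the kernel is determined by its action on the span of the three sets
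$$\{X^{d_i-1}e_i:d_i\ge2\},\qquad\{e_i:d_i=1\},\qquad\{e_i:d_i\ge2\}.$$
This identifies the kernel with $\mathbf A_{m_1,b}(R)$, where $b=m_2+\dots+m_\delta$. Now apply Lemma 4.3 and (F1). ∎

## 5. The exceptional case

The numbers $\mu$ and $\nu(\mathbf m)$ differ only when $\mu=1$ and $\nu(\mathbf m)=2$. The next proposition therefore completes the lower bound in Theorem 3.

**Proposition 5.1.** *Suppose that all $m_d\ge1$, and that $m_d+m_{d+1}\ge3$ for all $d<\delta$. Then $\mathbf C(R)$ is finitely presented.*

*Proof.* By (2.1), (F3) and (F4), it suffices to check the hypotheses of (F5) for $\mathbf B$ over $k$. The element $E^a_{ij}$ has weight $\epsilon_i-\epsilon_j$, where the $\epsilon_i$ are the coordinate characters of $\mathbf T$. We also grade $\mathfrak n$ by giving $E^a_{ij}$ degree $a$.

**First homology.** Call the elements
$$E^0_{i,i+1}\quad(1\le i<r),\qquad E^1_{l_{d+1},f_d}\quad(1\le d<\delta)$$
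*arrows*, and regard an arrow $E^a_{ij}$ as an edge $i\to j$. Since $l_{d+1}-f_d=m_d+m_{d+1}-1\ge2$, the resulting directed graph has no loops and no $2$-cycles.

Every basis element $E_{ij}^a$ of $\mathfrak n$ is a product of arrows along a path. This is clear for $a=0$. For $a\ge1$ we have $d:=d_i\ge2$, and the claim follows by induction on $a$ from
$$E_{ij}^a=E^0_{i,l_d}\,E^1_{l_d,f_{d-1}}\,E^{a-1}_{f_{d-1},j},$$
with idempotent factors omitted. Note that $f_{d-1}\le j$ when $a=1$, because then $d_j\ge d-1$.

A path of length at least two from $i$ to $j\ne i$ passes through a third vertex $h$. Its product is then a commutator $[E_{ih}^b,E_{hj}^c]$. By induction on path length, the Lie algebra generated by the arrows contains all basis elements with $i\neq j$. It also contains those with $i=j$, because $E_{11}^a=0$ for $a\geq 1$ and
$$[E^0_{i,i+1},E^a_{i+1,i}]=E^a_{ii}-E^a_{i+1,i+1}\qquad(a\ge1).\tag{5.1}$$
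So the arrows generate $\mathfrak n$. Their weights are non-zero, and none is a negative multiple of another. This is the condition on $H_1$.

**Second homology.** Let $\mathcal W$ be the quotient of $\Lambda^2\mathfrak n$ by the relations
$$[x,y]\wedge z=x\wedge[y,z]+y\wedge[z,x].\tag{5.2}$$
Then $H_2(\mathfrak n)$ is the kernel of the bracket $\mathcal W\to\mathfrak n$. By (5.2), $\mathcal W$ is spanned by elements $x\wedge y$ with $x$ an arrow.

Consider the part of $\mathcal W$ of weight zero and degree $q$. It vanishes for $q=0$, so let $q\ge1$. Write $\langle i,j;a\rangle=E_{ij}^a\wedge E_{ji}^{q-a}$. This part is spanned by
$$c_i=\langle i,i+1;0\rangle\quad(d_{i+1}>q),\qquad\langle f_d,l_{d+1};q-1\rangle\quad(d<\delta).$$
By (5.1), the brackets of the $c_i$ are linearly independent. It remains to show that the elements of the second kind lie in the span of the $c_i$.

Put $f=f_d$ and $l=l_{d+1}$, and choose $j$ with $f<j<l$. For indices $i,i'$ in $[f,l]$, the element $E_{ii'}^a\in\mathfrak n$ is defined, though possibly zero, whenever $a\ge1$ or $i<i'$. For $0\le a\le q-1$, set
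$$P_a=\langle f,j;a\rangle,\qquad Q_a=\langle j,l;a\rangle,\qquad S_a=\langle f,l;a\rangle.$$
Applying (5.2) to $E_{fj}^a,\ E_{jl}^b,\ E_{lf}^{q-a-b}$ gives
$$S_{a+b}=P_a+Q_b\qquad(a+b\le q-1).$$
If $q\ge2$, the three sequences are therefore arithmetic progressions with the same difference $\kappa$. Applying (5.2) to $E^0_{fl},\ E^1_{lj},\ E^{q-1}_{jf}$ gives
$$P_1+Q_{q-1}=S_0=P_0+Q_0.$$
Thus $q\kappa=0$, so $\kappa=0$. Hence $S_{q-1}=S_0$ for every $q\ge1$.

Finally, repeated use of (5.2) with $x$ and $y$ of degree zero gives $S_0=\sum_{i=f}^{l-1}\langle i,i+1;0\rangle$. Each summand is some $c_i$ or is zero. ∎

## 6. An obstruction to higher finiteness properties

The following criterion can be viewed as a higher-degree relative of the Bieri–Strebel obstruction from opposite valuations [BiS].

Let $\operatorname{Aff}(k)$ be the group of maps $x\mapsto ax+b$ with $a\in k^\times$ and $b\in k$. For a character $\chi\colon\Gamma\to k^\times$, write $k(\chi)$ for the associated one-dimensional module, and regard $v\chi=v\circ\chi$ as a class in $H^1(\Gamma;k)$. All cohomology is that of discrete groups.

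**Proposition 6.1.** *Let $\rho_i\colon\Gamma\to\operatorname{Aff}(k)$, $i\in I$, be a finite ordered family of homomorphisms, possibly empty. Let $\chi_i$ be their linear parts, put $\chi=\prod\chi_i$, and let $\omega\in H^j(\Gamma;k(\chi^{-1}))$. Assume the following.*

* *(a) Some nilpotent normal subgroup $N$ acts on $k^I$, through $(\rho_i)$, by a dense group of translations.*
* *(b) The cup product $\Omega_0=\bigl(\prod_{i\in I}v\chi_i\bigr)\cup\omega$ is non-zero.*
* *(c) There is $\sigma\in\operatorname{Aut}(\Gamma)$ with $\rho_i\sigma=\rho_i$ for all $i$, and $\sigma^*\omega=c\,\omega$ for some $c\in k^\times$ with $|c|\ne1$.*

*Then $\Gamma$ is not of type $FP_{|I|+j}$.*

The proof constructs a pairing between homology and cohomology that $FP_{|I|+j}$ would force to be bounded, and which $\sigma$ rescales.

*Proof.* Put $\ell=|I|+j$.

**Step 1: three modules for the affine group.** Let $\mathcal C$ be the space of locally constant functions $k\to k$, with $(gf)(x)=f(g^{-1}x)$. Let $\Pi\subset\mathcal C$ consist of the compactly supported functions with Haar integral zero. Here $\mathcal O$ has volume one, so these integrals are finite sums with rational coefficients.

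For a ball $B\subset k$, let $\mu_B$ be the functional on $\mathcal C$ that averages over $B$. Let $\mathcal D$ be the $k$-span of these functionals, with $g\mu_B=\mu_{gB}$. The pairing $\mathcal D\times\mathcal C\to k$ is invariant. For fixed $\mu\in\mathcal D$ and $f\in\Pi$, we claim that
$$\{\,a\langle g\mu,f\rangle:\ g=(x\mapsto ax+b)\in\operatorname{Aff}(k)\,\}\ \text{ is bounded in }k.\tag{6.1}$$
Indeed, $\langle\mu_B,f\rangle$ takes only finitely many values as $B$ varies. It vanishes when $B$ has large radius, since $B$ then either contains or misses the support of $f$. So $\langle g\mu,f\rangle$ is bounded, and it vanishes when $|a|$ is large. This proves (6.1).

**Step 2: a cocycle.** We use a form of the Busemann cocycle of the Bruhat–Tits tree. Let $w\colon k\to\mathbb Q$ equal $v$ outside $\mathcal O$. On $\mathcal O$, let it equal the real mean value of $v$ on $\mathcal O$, namely $1/(\#(\mathcal O/\varpi)-1)$. For $g=(x\mapsto ax+b)$, put
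$$\theta(g)=gw-w+v(a).$$
This is a $1$-cocycle. The function $\theta(g)$ is locally constant, rational-valued and compactly supported. As real functions, almost everywhere,
$$\theta(g)=g(w-v)-(w-v)+\bigl(v(\,\cdot-b)-v\bigr).$$
Each of the three terms is integrable with integral zero, so $\theta(g)\in\Pi$. With coefficients in $\mathcal C$, the cocycle $\theta$ is cohomologous to the cocycle $g\mapsto v(a)$, whose values are constant functions.

Form the $\Gamma$-modules
$$
\mathcal M=\mathcal D^{\otimes I}\otimes k(\chi),\qquad
\mathcal P=\Pi^{\otimes I}\otimes k(\chi^{-1})\ \subseteq\ \mathcal E=\mathcal C^{\otimes I}\otimes k(\chi^{-1}),
$$
where tensor products are over $k$ and $\Gamma$ acts on the $i$-th factor through $\rho_i$. There is an invariant pairing $\mathcal M\times\mathcal E\to k$. Evaluation on constant functions gives a map $\epsilon\colon\mathcal M\to k(\chi)$. Define
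$$\Omega=\Bigl(\prod_{i\in I}\rho_i^*[\theta]\Bigr)\cup\omega\in H^\ell(\Gamma;\mathcal P).$$
The classes $\Omega$ and $\Omega_0$ have the same image in $H^\ell(\Gamma;\mathcal E)$. Therefore
$$\langle z,\Omega\rangle=\langle\epsilon_*z,\Omega_0\rangle\qquad\text{for all }z\in H_\ell(\Gamma;\mathcal M).\tag{6.2}$$

**Step 3: $\epsilon_*$ is an isomorphism.** As an $N$-module, $\mathcal M$ is the increasing union of the permutation modules on the sets $(k/\varpi^h\mathcal O)^I$, for $h\ge0$. By (a), the action on each set is transitive. So the $h$-th module is $k[N/N_h]$, where $N_h\trianglelefteq N$ and $N/N_h$ is torsion. The restriction of $\epsilon$ to it is the augmentation.

By Shapiro's lemma, the induced map on homology is $H_*(N_h;k)\to H_*(N;k)$. This is an isomorphism, because the nilpotent groups $N_h$ and $N$ have the same rationalisation [HMR, Ch. I]. Pass to the limit over $h$ and apply the Hochschild–Serre spectral sequence. We find that
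$$\epsilon_*\colon H_*(\Gamma;\mathcal M)\to H_*(\Gamma;k(\chi))$$
is an isomorphism.

The space $H^\ell(\Gamma;k(\chi^{-1}))$ is the dual of $H_\ell(\Gamma;k(\chi))$. So (b) and (6.2) give a class $z\in H_\ell(\Gamma;\mathcal M)$ with $\langle z,\Omega\rangle\ne0$.

**Step 4: the contradiction.** Suppose that $\Gamma$ is of type $FP_\ell$. Represent $\Omega$ by a cocycle on a projective resolution whose $\ell$-th term is finitely generated. This shows that $\Omega$ comes from $H^\ell(\Gamma;\mathcal P_0)$ for some finitely generated $\mathbb Z\Gamma$-submodule $\mathcal P_0\le\mathcal P$. Since cycles are finite sums, $z$ comes from $H_\ell(\Gamma;\mathcal M_0)$ for some finitely generated $\mathbb Z\Gamma$-submodule $\mathcal M_0\le\mathcal M$.

For elementary tensors $\mu\in\mathcal M$ and $f\in\mathcal P$, we have
$$\langle g\mu,f\rangle=\prod_i\chi_i(g)\langle\rho_i(g)\mu_i,f_i\rangle .$$
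By (6.1), this is bounded as $g$ ranges over $\Gamma$. By invariance and the ultrametric inequality, $\langle\mathcal M_0,\mathcal P_0\rangle$ lies in a bounded additive subgroup $J\subset k$. Hence $\Omega$ pairs into $J$ with every class coming from $H_\ell(\Gamma;\mathcal M_0)$.

The elements $\sigma(g)$ and $g$ act identically on $\mathcal M$, so $\sigma$ acts compatibly on $H_\ell(\Gamma;\mathcal M_0)$ and $H_\ell(\Gamma;\mathcal M)$. Also $\sigma^*\Omega=c\,\Omega$ by (c). Thus
$$c^h\langle z,\Omega\rangle=\langle\sigma_*^hz,\Omega\rangle\in J\qquad\text{for all }h\in\mathbb Z.$$
This is impossible, since $|c|\ne1$ and $\langle z,\Omega\rangle\neq0$. ∎

## 7. The upper bound

Assume that $\delta\ge2$. By (2.1), it remains to show that $\Gamma=\mathbf B(R)$ is not of type $FP_{\nu(\mathbf m)+1}$.

### The data for Proposition 6.1

Fix $v\in S$, put $k=F_v$, and choose $s\in R^\times$ with $v(s)\ne0$. Let $\sigma$ be conjugation by the linear map $X^ae_i\mapsto s^aX^ae_i$. This is the automorphism of $\Gamma$ that multiplies each $g_{ij}^a$ by $s^a$.

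For $1\le i<r$, define a homomorphism $\rho_i\colon\Gamma\to\operatorname{Aff}(k)$ by
$$\rho_i(g)(x)=\frac{g^0_{ii}\,x+g^0_{i,i+1}}{g^0_{i+1,i+1}},\qquad\text{so that}\quad\chi_i(g)=\frac{g^0_{ii}}{g^0_{i+1,i+1}}.$$
Then $\rho_i\sigma=\rho_i$. Since $R$ is dense in $k$, every subfamily of the $\rho_i$ satisfies hypothesis (a), with $N=\mathbf N(R)$.

Fix $d<\delta$. The space $X^{d-1}M(k)/X^{d+1}M(k)$ has a basis consisting of the three sets
$$\{X^de_i:d_i>d\},\qquad\{X^{d-1}e_i:d_i=d\},\qquad\{X^{d-1}e_i:d_i>d\}.$$
In this basis, $g\in\Gamma$ acts by a matrix
$$
\begin{pmatrix}1&\xi(g)&\zeta(g)\\0&1&\eta(g)\\0&0&1\end{pmatrix}
\begin{pmatrix}h(g)&0&0\\0&u(g)&0\\0&0&h(g)\end{pmatrix}.
$$
Here $h(g)=(g_{ij}^0)_{d_i,d_j>d}$ and $u(g)=(g_{ij}^0)_{d_i=d_j=d}$ are upper triangular. Rows and columns of the blocks keep their original indices.

Let $W$ and $V$ be the representations $h$ and $u$. Then $\xi$, $\eta$ and $\zeta$ are $1$-cochains with values in $\operatorname{Hom}(V,W)$, $\operatorname{Hom}(W,V)$ and $\operatorname{End}(W)$. Write $\partial$ for the coboundary, and form cup products using composition. Matrix multiplication gives
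$$\partial\xi=0,\qquad\partial\eta=0,\qquad\partial\zeta=-\xi\cup\eta,\tag{7.1}$$
and the definition of $\sigma$ gives
$$\sigma^*\xi=s\xi,\qquad\sigma^*\eta=\eta,\qquad\sigma^*\zeta=s\zeta.\tag{7.2}$$

In each case below, (7.2) gives hypothesis (c) with $c=s$ or $c=s^2$. So only hypothesis (b) has to be checked.

### Case A: if $m_d=0$, then $\Gamma$ is not of type $FP_1$

Here $V=0$, so $\omega=\operatorname{tr}\zeta$ is a homomorphism to $k$. Its value on $1+X\in\Gamma$ is $\dim W\ne0$. Apply Proposition 6.1 with $I=\varnothing$. This is the obstruction found in [AHV].

This settles the case $\nu(\mathbf m)=0$. **From now on, all of $m_1,\dots,m_\delta$ are positive.**

### A test subgroup

Put $f=f_d$ and $l=l_d$. Define
$$\mathsf x=E^1_{l+1,f}+E^0_{f-1,f},\qquad\mathsf y=E^0_{l,l+1}-E^1_{l,f-1},$$
omitting the second terms when $d=1$. Then
$$\mathsf x^2=\mathsf y^2=\mathsf y\mathsf x=0.$$
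For $d=1$, the last equality uses $E^1_{l,f}=0$. If $f\ne l$, we also have $\mathsf x\mathsf y=0$.

Let $t_i\in\mathbf T(R)$ multiply $e_i$ by $s$ and fix the other generators. We have $t_f\mathsf xt_f^{-1}=s^{-1}\mathsf x$, so we can set
$$\Delta=(1+R\mathsf x)\rtimes\langle t_f\rangle\cong R\rtimes\mathbb Z.$$
Let $k'$ be the $\Delta$-module $k$ on which $R$ acts trivially and $t_f$ acts by $s^{-1}$. The functions
$$n_f\bigl((1+a\mathsf x)t_f^{\,q}\bigr)=q,\qquad\xi_0\bigl((1+a\mathsf x)t_f^{\,q}\bigr)=a$$
are cocycles with values in $k$ and $k'$ respectively. We claim that
$$n_f\cup\xi_0\ne0\quad\text{in }H^2(\Delta;k').\tag{7.3}$$

In the Wang sequence
$$H^1(R;k')\xrightarrow{\,t_f-1\,}H^1(R;k')\longrightarrow H^2(\Delta;k'),$$
the class $\pm n_f\cup\xi_0$ is the image of $\xi_0|_R$. The element $t_f$ acts on $H^1(R;k')=\operatorname{Hom}_{\mathbb Q}(F,k)$ by $\varphi\mapsto s^{-1}\varphi(s\,\cdot)$, which is a semisimple operator. The vector $\xi_0|_R$ is non-zero and fixed, so it is not in the image of $t_f-1$. This proves (7.3).

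### Case B: if $m_d=m\ge2$, then $\Gamma$ is not of type $FP_{m+1}$

Take $I=\{f,\dots,l-1\}$, so that $|I|=m-1$ and $\chi(g)=g^0_{ff}/g^0_{ll}$. Since $u$ is upper triangular, taking the bottom-left entry is an equivariant map $\operatorname{End}(V)\to k(\chi^{-1})$. Let
$$\omega=(\eta\cup\xi)_{l,f}\in H^2(\Gamma;k(\chi^{-1})).$$

The $m-1$ elements $t_{f+1},\dots,t_{l-1},\,1+\mathsf y$ commute with one another and with $\Delta$. They define a homomorphism $\Delta\times\mathbb Z^{m-1}\to\Gamma$. Let $n_{f+1},\dots,n_{l-1},\eta_0$ be the coordinates on $\mathbb Z^{m-1}$, and set $n_l=0$. After pulling back to this product:

* the only non-zero entry of $\xi$ is $\xi_{l+1,f}=\xi_0$;
* the only non-zero entry of $\eta$ is $\eta_{l,l+1}=\eta_0$;
* $v\chi_i=v(s)(n_i-n_{i+1})$ for $i\in I$.

Hence $\Omega_0$ pulls back to
$$\pm v(s)^{m-1}\,(n_f\cup\xi_0)\times(n_{f+1}\cup\dots\cup n_{l-1}\cup\eta_0).$$
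This is non-zero by (7.3) and the Künneth formula. Proposition 6.1 applies in degree $(m-1)+2$.

### Case C: if $m_d=m_{d+1}=1$, then $\Gamma$ is not of type $FP_2$

Now $f=l$. The endomorphism $E^1_{i,f}$ exists only for $d_i\le d+1$, so the only non-zero entry of $\xi$ is $\omega=\xi_{f+1,f}$. It is a cocycle with values in $k(\chi_f^{-1})$.

Take $I=\{f\}$. The class $v\chi_f\cup\omega$ restricts on $\Delta$ to $v(s)\,n_f\cup\xi_0$, which is non-zero by (7.3). Proposition 6.1 applies in degree two.

### Case D: if $m_d=1$, then $\Gamma$ is not of type $FP_3$

Here $\operatorname{End}(V)=k$ is the trivial module. Define a scalar cochain
$$\tau(g)=\operatorname{tr}\zeta(g)-\eta(g)\xi(g).$$
The cocycle identities for $\xi$ and $\eta$ show that $g\mapsto\eta(g)\xi(g)$ has coboundary $-\eta\cup\xi-\operatorname{tr}(\xi\cup\eta)$. By (7.1), it follows that $\partial\tau=\eta\cup\xi$. Consequently
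$$\kappa=\zeta\cup\xi-\xi\cup\tau$$
satisfies $\partial\kappa=-\xi\cup\eta\cup\xi+\xi\cup\eta\cup\xi=0$. Put
$$\omega=[\eta\cup\kappa]\in H^3(\Gamma;k).$$
Then $\sigma^*\omega=s^2\omega$. We take $I=\varnothing$, so we must show that $\omega\ne0$. We do this by restricting to a Heisenberg group.

As an $R[X]$-module, $R[X,Y]/(X,Y)^{d+1}$ is the sum of the cyclic modules generated by $1,Y,\dots,Y^d$, of sizes $d+1,d,\dots,1$. Identify it with a direct summand of $M(R)$ by $Y^i\mapsto e_{f_{d+1-i}}$. Put $q=d!$, and consider three automorphisms of this summand:
$$\alpha\colon P(X,Y)\mapsto P(X,Y+X),\qquad\beta\colon P\mapsto e^{qY}P,\qquad\gamma\colon P\mapsto e^{qX}P.$$
The truncated exponentials have integer coefficients. Extend these maps by the identity on the other cyclic summands. They lie in $\Gamma$, since multiplication by $Y$ lowers the size of a generator.

The element $\gamma$ commutes with $\alpha$ and $\beta$, and $\alpha\beta\alpha^{-1}=\beta\gamma$. So they define a homomorphism to $\Gamma$ from the integral Heisenberg group $H=\langle\alpha,\gamma\rangle\rtimes\langle\beta\rangle$.

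On $H$, the representations $h$ and $u$ are trivial. Each of $\xi,\eta,\zeta$ has just one non-zero entry, which is read off from the action on $X^d$, $X^{d-1}Y$ and $X^{d-1}$. Regarding these cochains as scalars, we have
$$(\xi,\eta,\zeta)(\alpha)=(1,0,0),\qquad(\xi,\eta,\zeta)(\beta)=(0,q,0),\qquad(\xi,\eta,\zeta)(\gamma)=(0,0,q).$$

The nilmanifold of $H$ is a torus bundle over the circle, with fibre group $\langle\alpha,\gamma\rangle$. The class $\eta/q$ is Poincaré dual to the fibre. On the fibre group we have $\eta=0$ and $\tau=\zeta$, and $\xi,\zeta$ are linearly independent homomorphisms. So $[\kappa]$ restricts there to $2[\zeta]\cup[\xi]\neq0$. Hence $\eta\cup\kappa$ is non-zero on the fundamental class of $H$, and $\omega\ne0$.

### Conclusion

If some $m_d$ is zero, Case A applies. Otherwise, Cases B, C and D show that $\Gamma$ is not of type $FP_{\nu_d+1}$ for any $d<\delta$. Together with (2.1) and Propositions 4.1 and 5.1, this proves Theorem 3. By §3, Theorem 1 and Corollary 2 follow. ∎
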